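\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\ba}{\mathbf a}
\newcommand{\Conf}{\operatorname{Conf}}

\title{The irreducibility of the moduli space of Tango curves and of the Tango strata}
\author{Claude}
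\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1972, Tango attached to a curve in characteristic $p$ an invariant that measures how close the divisor of an exact differential can come to being divisible by $p$. The extremal curves, now called Tango curves, underlie Raynaud's counterexamples to Kodaira vanishing. Their moduli stack is known to be smooth and equidimensional. We prove that it is irreducible in every odd characteristic and every genus in which it is non-empty. More generally, we show that each closed stratum of $\M_g$ defined by Tango's invariant is irreducible, and we compute its dimension. We also determine the components of the moduli of Tango curves of any index prime to $p$. All three results follow from an irreducibility theorem for Tango structures on pointed stable curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

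\section{Introduction}

This paper determines the irreducible components of the moduli spaces of Tango curves over an algebraically closed field $k$ of odd characteristic $p$. Let $C$ be a smooth projective curve of genus $g\ge2$ over $k$. Its \emph{Tango invariant} is
\[
n(C):=\max\bigl\{\deg\lfloor (df)/p\rfloor \ :\ f\in k(C)\setminus k(C)^p\bigr\}\le \frac{2g-2}{p}.
\]
Equality holds if and only if $(df)=pD$ for some function $f$ and some divisor $D$. Such a differential, taken up to multiplication by $p$-th powers, is a \emph{Tango structure}, and a curve equipped with one is a \emph{Tango curve}.

Tango introduced $n(C)$ to decide when Frobenius acts injectively on the cohomology of negative line bundles \cite{Tan72}. In 1978, Raynaud used Tango curves to construct smooth projective surfaces on which Kodaira vanishing fails \cite{Ray78}, and Mukai extended the construction to higher dimensions \cite{Muk13}. Tango curves have since been a standard source of phenomena peculiar to positive characteristic. Takeda and Yokogawa studied the weaker condition $n(C)>0$ and showed that it holds for all curves of genus at least $p$ \cite{TY02}.

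The moduli theory is due to Wakabayashi \cite{Wak20}, who raised the problem of understanding the stack $\T_g$ of Tango curves and its image in $\M_g$. He compactified $\T_g$ and proved that, if non-empty, it is smooth, finite over $\M_g$, and of pure dimension $2g-2+(2g-2)/p$. To our knowledge, the number of its components has not been determined.

Several neighboring results do not settle this question. Mochizuki proved that the stack of dormant $\mathrm{PGL}_2$-opers is irreducible \cite{Moc99}; see \cite{Wak25} for higher level. That stack dominates $\M_g$, whereas Tango curves have codimension $(p-2)(g-1)/p$. Hippold studied the smoothness of loci of exact differentials with prescribed zeros and poles \cite{Hip26}. Grushevsky, Holmes, and M\"oller determined the components of strata of holomorphic differentials for $p>2g-2$ by comparison with characteristic zero \cite{GHM}. Tango curves exist only when $p\le g-1$, and there is no space in characteristic zero to compare $\T_g$ with.

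\subsection{Main Results}

The first theorem answers the question about components.

\begin{ThmA}
Let $g\ge2$ and assume that $p$ divides $g-1$. Then the moduli stack $\T_g$ of Tango curves is non-empty and irreducible.
\end{ThmA}

The same holds for every value of Tango's invariant, with no divisibility assumption on the genus.

\begin{ThmB}
Let $g\ge2$, and let $d$ be an integer with $0\le d\le(2g-2)/p$. Then the locus
$\{[C]\in\M_g : n(C)\ge d\}$
is closed and irreducible, of codimension $\max\{0,(p-1)d-g+1\}$.
\end{ThmB}

In particular, a general curve has Tango invariant $\lfloor (g-1)/(p-1)\rfloor$, and every integer between this number and $(2g-2)/p$ occurs.

To build a surface from a Tango curve, one also chooses an $r$-th root of $\CO_C(D)$. We call the resulting object a Tango curve \emph{of index $r$}.

\begin{ThmC}
Let $g\ge2$, and let $r$ be a positive integer prime to $p$ such that $pr$ divides $2g-2$. The moduli stack of Tango curves of genus $g$ and index $r$ is irreducible if $r$ is odd. If $r$ is even, it has exactly two components, distinguished by the parity of a theta characteristic.
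\end{ThmC}

Raynaud's surfaces in odd characteristic correspond to $r=2$. Thus the data of his construction form exactly two irreducible families in each possible genus.

These theorems are deduced from a result on pointed curves. A Tango structure of \emph{type} $\ba=(a_1,\dots,a_n)$, with $0\le a_i\le p-2$, on a smooth pointed curve is given by an exact differential with divisor $pD+\sum a_ix_i$. Let $\Tb_g(\ba)$ be Wakabayashi's compactification of the moduli of such structures (\S\ref{subsec:moduli}), and set
\begin{equation}\label{eq:ell}
\ell=\ell(g,\ba):=\frac1p\Bigl(2g-2+\sum_{i=1}^n(p-a_i)\Bigr).
\end{equation}
We consider only types for which $\ell$ is an integer, since otherwise the stack is empty. We call a type \emph{abundant} if $\ell\ge\#\{i: a_i\ne1\}$. For example, every type with $\sum a_i\le 2g-2$ is abundant.

\begin{ThmD}
Let $g\ge1$ and $2g-2+n>0$. If $\ba$ is abundant, then $\Tb_g(\ba)$ is non-empty and irreducible.
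\end{ThmD}

We do not know whether the assumption on $\ba$ can be removed.

\subsection{The ideas of the proofs}

Since $\Tb_g(\ba)$ is smooth, it suffices to find one irreducible boundary locus that meets every component. This pattern of argument is classical \cite{DM69,Ful82}. In positive characteristic it has been carried out for dormant opers by Mochizuki \cite{Moc99}, and for Severi varieties and Hurwitz spaces by Christ, He, and Tyomkin \cite{CHT25}. The difficulty here is that each node carries a pair of orders $(a,p-2-a)$, and an arbitrary degeneration gives no control over them.

We aim for a non-separating node with orders $(1,p-3)$. Normalizing such a node creates a simple zero of the differential and preserves abundance. After $g$ steps we reach genus zero. There, exactness is a linear condition on the polynomial that vanishes at the simple zeros, and abundance says that this linear system has enough solutions.

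To find the node, we first show that the image of any component in $\Mb_g$ has dimension at least $2g-1$ and contains an irreducible rational nodal curve. A dimension count in $\PP^{2g-2}$ shows that any such subvariety contains a curve with a separating node. One of the two sides of this node is again abundant, so induction reduces us to genus one. That case reduces in turn to the Igusa curve, which is connected because it has a single point over a supersingular elliptic curve.

\subsection{Reading guide}

Section~\ref{sec:prelim} recalls the moduli stacks and proves that the nodes of a Tango curve can be smoothed independently. Section~\ref{sec:zero} treats genus zero. Section~\ref{sec:sep}, which is independent of Section~\ref{sec:zero}, produces separating nodes. Theorems~D, A, and B are proved in Section~\ref{sec:irr}, and Theorem~C in Section~\ref{sec:index}.

\section{Preliminaries}\label{sec:prelim}

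\subsection{Notation and conventions}

All schemes and stacks are over $k$, and $p>2$. For a stable pointed curve $(C;x_1,\dots,x_n)$ over a base $S$, we write $\omega_{\log}=\omega_{C/S}(\sum x_i)$, and $T_{\log}$ for its dual. The Frobenius twist of $C$ is $C^{(p)}$. The \emph{branches} of a node are its two preimages in the normalization. A \emph{rational nodal curve} is an irreducible stable pointed curve whose normalization is $\PP^1$. In a type, $a^m$ stands for the entry $a$ repeated $m$ times. We write $\Conf_n$ for the variety of $n$-tuples of distinct points of $\PP^1$.

\subsection{Tango structures}

\begin{defn}
A \emph{Tango structure} on a stable pointed curve $C/S$ is a relative logarithmic connection $\nabla\colon\omega_{\log}\to\omega_{\log}\otimes\omega_{\log}$ such that, away from the nodes and the marked points, $\omega_{\log}$ is locally generated by a horizontal section of the form $df$.
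\end{defn}

Equivalently, $\nabla$ has vanishing $p$-curvature and its horizontal sections are killed by the Cartier operator. This is called a pre-Tango structure in \cite{Wak20}. On a smooth unpointed curve over $k$ it agrees with the notion in the introduction: $\nabla$ is the connection for which $df$ is horizontal.

Let $S$ be the spectrum of an Artin local $k$-algebra with residue field $k$, and let $z\in C$ be a closed point. \'Etale locally at $z$, choose a generator $\eta=dx/x$ of $\omega_{\log}$ as follows. At a node, the curve is given by $xy=t$. At a marked point, $x$ is an equation of the marking. At any other point, $x$ is an invertible \'etale coordinate. The derivation $\theta$ dual to $\eta$ satisfies $\theta^p=\theta$, so every function decomposes as $w=\sum_{j\in\FF_p}w_j$ with $\theta w_j=jw_j$. A form $u\eta$ is exact if and only if $u_0=0$. We write a connection as
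\[
\nabla(u\eta)=(\theta u-hu)\,\eta\otimes\eta .
\]

\begin{lem}\label{lem:local}
Near $z$, the following are equivalent:
\begin{enumerate}
\item $\nabla$ is a Tango structure;
\item $(\theta+h)^{p-1}(1)=1$;
\item $h=e+\theta w/w$ for some $e\in\FF_p^\times$ and some unit $w$ with $w_{-e}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the complement of the nodes and the marked points. It is schematically dense. If $u$ is a unit with $\theta u=hu$, then
\[
(\theta+h)^{p-1}(1)=\theta^{p-1}u/u=1-u_0/u .
\]
Hence (1) implies (2). Conversely, (2) gives $(\theta+h)^p(1)=h$, which is the vanishing of the $p$-curvature. By Cartier's theorem, a unit $u$ as above then exists locally on $U$, and (2) says that $u_0=0$. Thus (2) implies (1).

If (3) holds, then $x^ew\eta$ is a horizontal exact generator where $x$ is invertible. At a node, the same holds for $y^{-e}w\eta$ where $y$ is invertible. This gives (1).

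Assume (1). If $z\in U$, take $e=1$ and $w=\theta f/x$. Otherwise, $\theta$ takes values in the maximal ideal $\mathfrak m_z$. On $U$, the operator $\theta-h$ is locally conjugate to $\theta$, so $(\theta-h)^p=\theta-h$ near $z$. Reducing modulo $\mathfrak m_z$ shows that $e:=h(z)$ lies in $\FF_p$. The operator $P=\theta-h+e$ satisfies $P^p=P$ and takes values in $\mathfrak m_z$. Therefore $w=1-P^{p-1}(1)$ is a unit with $Pw=0$, that is, $h=e+\theta w/w$. The horizontal forms $x^ew\eta$ and, at a node, $y^{-e}w\eta$ are locally exact on $U$, so $w_{-e}=0$. Since $w_0(z)=w(z)\neq0$, we have $e\ne0$.
\end{proof}

Over $k$, the \emph{order} $a(z)$ at a marked point or branch $z$ is the order at $z$ of a non-zero horizontal rational differential, reduced modulo $p$. Such a differential is exact, so we can take $0\le a(z)\le p-2$. If $x$ is the coordinate at $z$, then $a(z)=e-1$. The \emph{weight} of $z$ is $b(z):=p-a(z)$, and it lies between $2$ and $p$. The two branches $z,z'$ of a node satisfy
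\begin{equation}\label{eq:node}
a(z)+a(z')=p-2,\qquad b(z)+b(z')=p+2 .
\end{equation}
Orders are locally constant in families in which the marked point or node persists.

\subsection{The moduli stacks}\label{subsec:moduli}

Let $\Tb_g(\ba)$ be the stack of stable $n$-pointed curves of genus $g$ with a Tango structure of order $a_i$ at $x_i$. Let $\T_g(\ba)$ be the open substack of smooth curves. For $n=0$ we write $\Tb_g$ and $\T_g$. By \cite[\S0.4, Theorem~A]{Wak20}, $\Tb_g(\ba)$ is a possibly empty smooth proper Deligne--Mumford stack, finite over $\Mb_{g,n}$. We need a refinement of smoothness at the boundary. The dimension formula below is Wakabayashi's, and we rederive it in our notation.

\begin{prop}\label{prop:smooth}
At every point of $\Tb_g(\ba)$, the smoothing parameters of the nodes are part of a regular system of parameters. The stack has pure dimension $2g-2+\ell$.
\end{prop}

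\begin{proof}
Let $(C,\nabla)$ be a $k$-point. Let $\CK\subset\omega_{\log}$ be the sheaf of first-order deformations of the Tango structure on the fixed curve. It is the kernel of the linearization of Lemma~\ref{lem:local}(2), and hence a coherent sheaf on $C^{(p)}$. The Lie derivative of $\nabla$ gives an $\CO_{C^{(p)}}$-linear map $\lambda\colon T_{\log}\to\CK$.

Near a smooth point of $C$ we can choose $x$ so that $h=e$ is constant. Indeed, at an unmarked point take $x=f+c$ for a suitable constant $c$. At a marked point, $x^ew\eta=d(x^e\tilde w)$ for a unit $\tilde w$, and we replace $x$ by $x\tilde w^{1/e}$. In such a coordinate,
\begin{equation}\label{eq:lie}
\CK=\{\varphi\eta:\varphi_0=\varphi_{-e}=0\},\qquad \lambda(v\theta)=\bigl(\theta(\theta+e)v\bigr)\eta .
\end{equation}
Thus $\lambda$ is surjective away from the nodes, and so $H^1(T_{\log})\to H^1(\CK)$ is surjective.

Consider a deformation of $(C,\nabla)$ over an Artin ring $A$, a small extension $A'\to A$, and arbitrary lifts of the smoothing parameters to $A'$. Lift the pointed curve to $A'$ with these parameters. The Tango structure lifts \'etale locally: in Lemma~\ref{lem:local}(3), lift $w$ and discard the component of index $-e$ of the lift. The local lifts form a torsor under $\CK$, so the obstruction to a global lift lies in $H^1(\CK)$. Changing the lifted curve by a class in $H^1(T_{\log})$ preserves the smoothing parameters and changes the obstruction by the image of this class. Hence the obstruction can be killed. This proves formal smoothness over the space of smoothing parameters, which is the first assertion.

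For the dimension we may now assume that $C$ is smooth. Then $\lambda$ is surjective, and the tangent space is $H^1(\Theta)$, where $\Theta=\ker\lambda$. By \eqref{eq:lie}, the covariant derivative $v\theta\mapsto(\theta+e)v$ maps $\Theta$ onto $\CO_{C^{(p)}}$. Its kernel is the line bundle on $C^{(p)}$ of horizontal sections of $T_{\log}$. The Frobenius pullback of this line bundle is $T_{\log}(-\sum(p-1-a_i)x_i)$, so its degree is $-\ell$. Since $H^0(\Theta)\subset H^0(T_{\log})=0$, Riemann--Roch gives $h^1(\Theta)=2g-2+\ell$.
\end{proof}

Connected and irreducible components of $\Tb_g(\ba)$ therefore coincide, and we call them \emph{components}. Any subset of the nodes of a curve can be smoothed within its component while the other nodes are kept. If $g\ge1$, then $\ell\ge1$ by \eqref{eq:ell}. If $g=0$ and the stack is non-empty, then $\ell\ge2$ by the dimension formula.

A Tango structure restricts to any partial normalization, with the branches marked. Conversely, Tango structures glue along pairs of marked points satisfying \eqref{eq:node}, since this is the matching condition for the residues of the connections. We obtain finite gluing morphisms, which send a product of components into a single component. Thus we may move any piece of a curve within its own component without leaving the component of the whole curve.

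By \eqref{eq:ell} and \eqref{eq:node}, normalizing a non-separating node replaces $\ell$ by $\ell+1$. The two sides of a separating node have invariants satisfying
\begin{equation}\label{eq:add}
\ell_1+\ell_2=\ell+1 .
\end{equation}

\subsection{The Igusa curve}

The next lemma, with its proof, is a form of Igusa's theorem \cite{Igu68}.

\begin{lem}\label{lem:igusa}
The curve $\Tb_1(0)$ is irreducible and has a single point over each supersingular elliptic curve. For each $0\le a\le p-2$, it contains a nodal curve whose node has orders $(a,p-2-a)$.
\end{lem}

\begin{proof}
The form $x^a(x-1)^{p-2-a}dx$ is exact and has order $-p$ at infinity. Gluing $0$ to $1$ gives the nodal curves.

A Tango structure of type $(0)$ on an elliptic curve is a regular connection on the canonical bundle. It therefore differs from the translation-invariant connection by a regular $1$-form. This form is fixed by the Cartier operator, because the $p$-curvature vanishes, and so it is zero if the curve is supersingular. Every component of $\Tb_1(0)$ is one-dimensional and finite over $\Mb_{1,1}$, hence surjects onto it. So there is only one component.
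\end{proof}

\section{Tango structures in genus zero}\label{sec:zero}

In this section $\ba=(a_1,\dots,a_n,1^m)$ is a type of genus zero with $n\ge3$. Some of the $a_i$ may equal $1$. Let $\pi\colon\T_0(\ba)\to\M_{0,n}$ be the map that keeps only the first $n$ points. We prove the following.

\begin{prop}\label{prop:zero}\
\begin{enumerate}
\item If $\ell\ge n$, then $\T_0(\ba)$ is non-empty and irreducible.
\item If $\ell\ge n-1$, then $\T_0(\ba)$ is non-empty, and each of its components dominates $\M_{0,n}$.
\item If $\ell<n-1$ and $\T_0(\ba)$ is non-empty, then $\pi$ is generically finite onto its image on at least one component.
\end{enumerate}
\end{prop}

\subsection{A normal model}

Write $\sum a_i+m=p(c+1)-2$. Then $c\ge0$ is an integer, and
\begin{equation}\label{eq:c}
\ell-n=m-c-1 .
\end{equation}
For points $x_1,\dots,x_n,z_1,\dots,z_m$ of $\mathbb A^1$, set
\[
\Phi(x)=\prod_{i=1}^n(x-x_i)^{a_i}\prod_{j=1}^m(x-z_j).
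\]
Suppose that the points are distinct. A horizontal differential of a Tango structure of type $\ba$ must equal $\Phi\,dx$ up to a $p$-th power. So there is at most one such structure, and it exists exactly when $\Phi\,dx$ is exact. This means that the coefficients of
\begin{equation}\label{eq:coef}
x^{p-1},\ x^{2p-1},\ \dots,\ x^{cp-1}
\end{equation}
in $\Phi$ vanish.

Exactness is unaffected by coordinate changes and by multiplication by $p$-th powers. Hence these conditions define a $\mathrm{GL}_2$-invariant subspace of the binary forms of degree $p(c+1)-2$. They cut out a $\mathrm{PGL}_2$-invariant closed subscheme
\[
X\subset\Conf_n\times(\PP^1)^m ,
\]
in which the $z_j$ may collide with each other and with the $x_i$. Let $X^\circ\subset X$ be the open subset where all $n+m$ points are distinct. Then $\T_0(\ba)$ is homeomorphic to $X^\circ/\mathrm{PGL}_2$.

\begin{lem}\label{lem:normal}
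The scheme $X$ is normal of pure dimension $n+m-c$, and $X^\circ$ is dense in it.
\end{lem}

\begin{proof}
Consider a point of $X$. We may assume that no coordinate is infinite. Let $u_1,\dots,u_s$ be the distinct values of the coordinates, and write $\Phi=\prod(x-u_j)^{\mu_j}$ with $\mu_j\ge0$.

Step 1: \emph{If all $\mu_j\le p$, then the $c$ equations have independent differentials at this point.} Up to non-zero constants, the partial derivatives of $\Phi$ with respect to the coordinates include $\Phi/(x-u_j)$ for every $j$ with $\mu_j>0$. Derivatives with respect to $x$ contain none of the monomials \eqref{eq:coef}, and these monomials have degree less than $\deg\Phi$. It therefore suffices to show that the $\Phi/(x-u_j)$ span the polynomials of degree less than $\deg\Phi$ modulo $x$-derivatives.

This is Hermite's reduction. By partial fractions, those polynomials are spanned by the $\Phi/(x-u_j)^i$ with $1\le i\le\mu_j$. For $1\le i<\mu_j$, the derivative of $\Phi/(x-u_j)^i$ equals
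\[
(\mu_j-i)\,\Phi/(x-u_j)^{i+1}
\]
plus a linear combination of the $\Phi/(x-u_j)^{i'}$ with $1\le i'\le i$ and the $\Phi/(x-u_{j'})$ with $\mu_{j'}>0$. Since $1\le\mu_j-i\le p-1$, induction on $i$ proves the claim.

Step 2: \emph{The loci of collisions are small.} Write $\mu_j=pq_j+\bar\mu_j$ with $0\le\bar\mu_j<p$. Exactness gives $\bar\mu_j\le p-2$. Let $m_j\ge1$ be the number of coordinates equal to $u_j$. The locus in $X$ with the given pattern of coincidences consists of the tuples of distinct points $(u_j)$ for which $\prod(x-u_j)^{\bar\mu_j}dx$ is exact. By Step~1 applied to the type $(\bar\mu_j)$, its dimension is
\[
s-\Bigl(c-\sum_j q_j\Bigr)=(n+m-c)-\sum_j\epsilon_j,\qquad\text{where }\epsilon_j:=m_j-1-q_j .
\]
If $q_j=0$, then $\epsilon_j=m_j-1$. Suppose that $q_j\ge1$. At most one $x_i$ equals $u_j$, so $\mu_j\le(p-2)+(m_j-1)$. Hence
\[
\epsilon_j\ge(p-1)(q_j-1)+\bar\mu_j+1 .
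\]
Thus $\epsilon_j\ge0$ always, $\epsilon_j\ge1$ if $m_j\ge2$, and $\epsilon_j\ge2$ if $\mu_j>p$.

Every component of $X$ has dimension at least $n+m-c$. It follows that $X$ is a local complete intersection of this dimension and that $X^\circ$ is dense. By Step~1, $X$ is smooth outside a subset of codimension at least two. Serre's criterion shows that it is normal.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:zero}}

By Lemma~\ref{lem:normal}, the components of $\T_0(\ba)$ correspond to the connected components of $X$. For fixed $x_1,\dots,x_n$, the equations of $X$ are $c$ linear conditions on the binary form $\prod(x-z_j)$. So each fiber of the proper map $X\to\Conf_n$ is the preimage, under the quotient map $(\PP^1)^m\to\PP^m$, of a linear subspace cut out by $c$ equations.

In case (1), we have $m>c$ by \eqref{eq:c}. Under a finite surjection from an irreducible variety onto $\PP^m$, the preimage of a positive-dimensional linear subspace is connected \cite[Th\'eor\`eme~7.1]{Jou83}. Hence all fibers are non-empty and connected, and so is $X$.

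In case (2), we have $m\ge c$. The image of $X$ in $\Conf_n\times\PP^m$ is proper over $\Conf_n$, and its fibers are non-empty projective spaces. It is therefore connected, and so the symmetric group $S_m$ permutes the connected components of $X$ transitively. One of them dominates $\Conf_n$, hence all of them do.

In case (3), we have $m<c$. The image of $X$ in $\Conf_n$ is the locus where a map of vector bundles of ranks $m+1$ and $c$ fails to be injective. Each component of this locus has codimension at most $c-m$, hence dimension at least $\dim X$. Any component of $X$ that dominates one of them is generically finite over it. \qed

\section{The existence of separating nodes}\label{sec:sep}

Throughout this section the type $\ba$ is arbitrary, and $Z$ is a component of $\Tb_g(\ba)$. Our aim is the following statement.

\begin{prop}\label{prop:sep}
If $g\ge2$, then $Z$ contains a curve with a separating node both of whose sides have positive genus.
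\end{prop}

\subsection{Rational nodal curves}

We use Diaz's bound: for $g\ge2$, a complete subvariety of $\M_g$ has dimension at most $g-2$ \cite{Dia84,Loo95}. It holds in every characteristic. Indeed, $\kappa_1$ is ample, and Looijenga's relation $\kappa_1^{g-1}=0$ in the rational Chow ring of $\M_g$ specializes from characteristic zero to characteristic $p$.

The fibers of $\M_{g,n}\to\M_{g,1}$ are quasi-affine, and the coarse space of $\M_{1,1}$ is affine. Consequently, for $g\ge1$, complete subvarieties of $\M_{g,n}$ have dimension at most $g-1$. For $g\ge2$, those contained in a fiber of $\M_{g,n}\to\M_g$ have dimension at most one.

\begin{lem}\label{lem:ratnodal}
If $g\ge1$, then $Z$ contains a rational nodal curve.
\end{lem}

\begin{proof}
Choose a curve in $Z$ with the largest possible number of nodes. Suppose that a connected component of its normalization has genus $g'\ge1$. It defines a point in a component $Z'$ of some $\Tb_{g'}(\ba')$. By maximality, all curves in $Z'$ are smooth. Then $Z'$ is finite over a complete subvariety of some $\M_{g',n'}$, so $\dim Z'\le g'-1$. But $\dim Z'\ge2g'-1$ by Proposition~\ref{prop:smooth}, a contradiction.

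Thus all irreducible components of the curve are rational. Now smooth the nodes that correspond to a spanning tree of the dual graph.
\end{proof}

\subsection{The number of moduli}

\begin{lem}\label{lem:moduli}
If $g\ge2$, then the image of $Z$ in $\Mb_g$ has dimension at least $2g-1$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, the map is finite and $\dim Z=2g-2+\ell\ge2g-1$. Let $n\ge1$.

Case 1: \emph{$Z$ contains a singular curve whose image in $\Mb_g$ is smooth.} This curve is a smooth curve of genus $g$ with rational tails. Each tail carries at least two marked points, so the genus-$g$ part has fewer than $n$ special points. It lies in a component $Z'$ to which the induction hypothesis applies. Gluing the tails back shows that the image of $Z$ contains the image of $Z'$.

Case 2: \emph{There is no such curve, and $\ell\ge2$.} The fibers of $Z$ over points of $\M_g$ are complete and consist of smooth curves. They have dimension at most one, so the image of $Z$ has dimension at least $2g-3+\ell\ge2g-1$.

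Case 3: $\ell=1$. In this case
\begin{equation}\label{eq:light}
\sum_{i=1}^n b(x_i)=p-2g+2<p .
\end{equation}
Suppose that the image has dimension less than $\dim Z=2g-1$. Then no fiber of $Z\to\Mb_g$ has an isolated point. Among all branches of nodes of all rational nodal curves in $Z$, choose a branch $y$ of minimal weight. This is possible by Lemma~\ref{lem:ratnodal}. We will construct a branch of smaller weight.

Take a complete curve in the fiber of $Z\to\Mb_g$ through the chosen point of $Z$. Near this point the curves acquire no further nodes, so they are copies of the same rational nodal curve with varying marked points. After a finite base change we can normalize the $g$ nodes. We obtain a non-constant map from a smooth complete curve $S$ to a stack of Tango curves of genus zero. Its general member is $\PP^1$ with $2g$ fixed branches and with marked points given by maps $x_i\colon S\to\PP^1$. Since $Z$ is finite over $\Mb_{g,n}$, some $x_i$ is non-constant. Choose $s\in S$ with $x_i(s)=y$.

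The stable genus-zero curve over $s$ has a main component on which the positions of the $2g$ branches are distinct. At the position of $y$, a tree of rational curves is attached to the main component at a branch $y^*$. The special points of this tree are $y$, the branch opposite to $y^*$, and the $x_j$ for $j$ in some set $J$. The tree is a Tango curve of genus zero, so its invariant \eqref{eq:ell} is at least $2$. By \eqref{eq:node}, this reads
\[
-2+b(y)+\bigl(p+2-b(y^*)\bigr)+\sum_{j\in J}b(x_j)\ge2p .
\]
Together with \eqref{eq:light}, it gives $b(y^*)<b(y)$.

Glue the $g$ pairs of branches back to obtain a curve in $Z$. Keep the node at $y^*$ and the $g-1$ glued nodes that do not involve $y$. Before gluing, the node at $y^*$ separates $y$ from all other branches, so the remaining nodes form a spanning tree of the dual graph. Smoothing them gives a rational nodal curve in $Z$ with a branch of weight $b(y^*)$. This contradicts the choice of $y$.
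\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}

Let $W\subset\Mb_g$ be the image of $Z$. It is closed and irreducible, and $\dim W\ge2g-1$ by Lemma~\ref{lem:moduli}. By Lemma~\ref{lem:ratnodal}, it meets the stratum of rational nodal curves. This stratum is locally cut out by $g$ equations, and it is the image of $\M_{0,2g}$ under the map that glues $y_i$ to $y_i'$ for $1\le i\le g$. Hence there is an irreducible subvariety $Y\subset\M_{0,2g}$ of dimension at least $g-1$ that maps into $W$.

The tuples $(y_1,y_1',\dots,y_g,y_g')\in k^{2g}$ that represent points of $Y$ form a variety of dimension at least $g+2$. Dividing by translations and dilations, we get a locally closed subvariety
\[
Y^+\subset\PP\bigl(k^{2g}/k\cdot(1,\dots,1)\bigr)=\PP^{2g-2}
\]
of dimension at least $g$. Its closure meets the linear subspace of codimension $g$ given by $y_i=y_i'$ for all $i$.

Approach a point of the intersection along an arc in $Y^+$. We obtain a $k(\!(t)\!)$-point of $Y$ with coordinates $y_i,y_i'\in k[\![t]\!]$ such that $y_i(0)=y_i'(0)$ for all $i$, and such that these $g$ values are not all equal. Set $I=\{i:y_i(0)=y_1(0)\}$. This is a non-empty proper subset of $\{1,\dots,g\}$.

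The limit in $\Mb_{0,2g}$ has a node that separates the pairs indexed by $I$ from the other pairs. After gluing, we get a curve in $W$ with a separating node whose sides have genera $|I|$ and $g-|I|$. Any point of $Z$ above it is as required. \qed

\section{Irreducibility of the moduli of Tango curves}\label{sec:irr}

We now prove Theorem~D and deduce Theorems~A and B. The main step is to show that every component meets one specific boundary divisor.

\begin{prop}\label{prop:good}
Let $g\ge1$, and let $\ba$ be abundant. Then every component $Z$ of $\Tb_g(\ba)$ contains a curve with a non-separating node of orders $(1,p-3)$.
\end{prop}

\begin{proof}
Step 1: \emph{The case $g=1$.} The weights sum to $p\ell$, so there are at least $\ell$ marked points. By abundance, we can reorder them so that
\[
\ba=(a_1,\dots,a_\ell,1^m).
\]
If $\ell=1$, then $b(x_1)+(p-1)m=p$. Since $b(x_1)\ge2$, this forces $\ba=(0)$, and Lemma~\ref{lem:igusa} applies.

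Let $\ell\ge2$, and let $\rho\colon Z\to\Mb_{1,\ell}$ be the map that keeps the first $\ell$ points. By Lemma~\ref{lem:ratnodal}, $Z$ contains a rational nodal curve. Its normalization has type $(a_1,\dots,a_\ell,a,a',1^m)$ and invariant $\ell+1$. Proposition~\ref{prop:zero}(2), with $n=\ell+2$, shows that the component of this normalization dominates $\M_{0,\ell+2}$. So the closed irreducible set $\rho(Z)$ contains the divisor of irreducible nodal curves. It also contains smooth curves. Hence $\rho$ is surjective.

Consider the boundary divisor $\Mb_{1,1}\times\Mb_{0,\ell+1}$ of $\Mb_{1,\ell}$. Since $\dim Z=\ell=\dim\Mb_{1,\ell}$, some boundary divisor of $Z$ dominates it. By Proposition~\ref{prop:smooth}, the general curve in that divisor has exactly one node. The divisor is therefore the image of a product $Z_1\times Z_0$, where $Z_1$ is a component of some $\Tb_1(a'',1^{m'})$ and $Z_0$ is a genus-zero component that dominates $\Mb_{0,\ell+1}$. We have
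\[
\dim Z_1+\dim Z_0=\ell-1,\qquad \dim Z_1\ge1,\qquad\dim Z_0\ge\ell-2 .
\]
Thus $\dim Z_1=1$, so the type $(a'',1^{m'})$ has invariant $1$. As before, this type must be $(0)$. By Lemma~\ref{lem:igusa}, we can move the genus-one side within $Z_1$ to a curve with the required node.

Step 2: \emph{Induction on $g$.} Let $g\ge2$. By Proposition~\ref{prop:sep}, $Z$ contains a curve with a separating node whose sides have positive genus. Let $N$, $N_1$, and $N_2$ be the numbers of entries different from $1$ in $\ba$ and in the types of the two sides. Then $N_1+N_2\le N+2$. If neither side were abundant, \eqref{eq:add} would give
\[
\ell+1=\ell_1+\ell_2\le N_1+N_2-2\le N\le\ell,
\]
which is false. So one side is abundant, and its genus is positive and smaller than $g$. By induction, it can be moved within its component to a curve with the required node. Gluing the other side back completes the proof.
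\end{proof}

\subsection{Proof of Theorems~D and A}

We prove Theorem~D by induction on $g$. If $g=\ell=1$, then $\ba=(0)$, as we saw above, and Lemma~\ref{lem:igusa} applies. In all other cases, consider the gluing morphism
\[
\Tb_{g-1}(\ba,1,p-3)\longrightarrow\Tb_g(\ba).
\]
The type on the left has invariant $\ell+1$, and at most $\ell+1$ of its entries differ from $1$.

We claim that the source is non-empty and irreducible. For $g\ge2$, this is the induction hypothesis. For $g=1$, we have $\ell\ge2$, and the type has at least $\ell+2$ entries. So Proposition~\ref{prop:zero}(1) applies, with $n=\ell+1\ge3$.

By Proposition~\ref{prop:good}, the image of the gluing morphism meets every component of $\Tb_g(\ba)$. The image is connected and the components are disjoint, so there is exactly one component. This proves Theorem~D. Theorem~A is the case of the empty type. \qed

\subsection{Proof of Theorem~B}

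Let $V\subset\M_g$ be the locus where $n(C)\ge d$. A curve lies in $V$ if and only if some line bundle of degree $d$ on $C^{(p)}$ has a non-zero map to the vector bundle of locally exact differentials. Hence $V$ is closed, by semicontinuity and the properness of the relative Picard scheme.

Set $m=2g-2-pd$. The type $(1^m)$ is abundant, with $\ell=d+m$. By Theorem~D, the stack $Z=\Tb_g(1^m)$ is irreducible, of dimension
\[
2g-2+\ell=4g-4-(p-1)d .
\]
Let $W$ be its image in $\Mb_g$. We claim that $V=W\cap\M_g$, which implies that $V$ is irreducible.

The dense open substack $\T_g(1^m)$ maps into $V$, so $W\cap\M_g\subset V$. Conversely, let $[C]\in V$, and choose $f$ with
\[
(df)=pD+\sum a_ix_i,\qquad 1\le a_i\le p-2,\qquad \deg D=d+q,\quad q\ge0 .
\]
At each $x_i$ with $a_i\ge2$, attach a copy of $\PP^1$ at its point $\infty$, equipped with the form $(x^{a_i}-1)dx$. If $q>0$, attach one more copy at some other point of $C$, equipped with the form $(x^{pq}-x)dx$. These forms are exact and have simple zeros, and their orders at $\infty$ satisfy \eqref{eq:node}. Mark their zeros and the points $x_i$ with $a_i=1$. The total number of marked points is $\sum a_i+pq=m$. We have constructed a point of $Z$ above $[C]$, which proves the claim.

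It remains to compute $\dim W$. By Lemma~\ref{lem:ratnodal}, $Z$ contains a rational nodal curve. Its normalization lies in a stack $\T_0(\ba',1^m)$, where $\ba'$ has $2g$ entries and the invariant is $\ell+g$. By Proposition~\ref{prop:zero}(2) and (3), there is a point of this stack at which the fiber of the map to $\M_{0,2g}$ has dimension
\[
\delta:=\max\{0,(\ell+g-2)-(2g-3)\}=\max\{0,\dim Z-(3g-3)\}.
\]
Gluing gives a point of $Z$. Near this point, the fiber of $Z\to\Mb_g$ consists of copies of one rational nodal curve, with fixed orders at the branches and varying marked points. So this fiber also has dimension $\delta$ at the point. By semicontinuity of fiber dimension, $\dim W=\min\{\dim Z,3g-3\}$. This is the asserted formula. \qed

\section{Tango curves of higher index}\label{sec:index}

This section is devoted to Theorem~C. We assume that $r\ge2$ is prime to $p$ and that $pr$ divides $2g-2$. As in Jarvis's determination of the components of the moduli of $r$-spin curves \cite{Jar00}, we reduce to curves with elliptic tails. Here all the deformations have to take place inside $\Tb_g$.

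\subsection{Spin structures}

The horizontal sections of a Tango structure on a smooth unpointed curve form a line bundle on $C^{(p)}$ whose Frobenius pullback is $\omega_C$. Up to Frobenius twist, this is the bundle $\CO_C(D)$ of the introduction. Since $r$ is prime to $p$, Frobenius pullback identifies its $r$-th roots with the $r$-th roots of $\omega_C$. The stack in Theorem~C is therefore $\T_g\times_{\M_g}\M_g^{1/r}$, where $\M_g^{1/r}$ is the stack of $r$-spin curves.

We use Chiodo's compactification $\Mb_g^{1/r}$ \cite{Chi08}. It parametrizes $r$-th roots of the dualizing sheaf on twisted stable curves with stabilizer $\mu_r$ at each node. It is proper, and it is \'etale over the stack obtained from $\Mb_g$ by extracting $r$-th roots of the smoothing parameters. By Proposition~\ref{prop:smooth}, the stack
\[
\mathcal S:=\Tb_g\times_{\Mb_g}\Mb_g^{1/r}
\]
is smooth, and smooth curves are dense in it. So we must count the connected components of $\mathcal S$. The map $\mathcal S\to\Tb_g$ is flat and proper. Hence a spin structure on one member of a connected family of Tango curves can be continued to any other member within the same component of $\mathcal S$.

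A spin structure has a \emph{twist} $\sigma(z)\in\ZZ/r$ at each branch $z$. It is defined by the condition that the root pushes forward to an $r$-th root of $\omega_{\log}(-\sum\sigma(z)z)$ on the coarse normalization. Twists are locally constant as long as the node persists, and they are opposite at the two branches of a node. On a component of the normalization of genus $g'$ with $n'$ branches,
\begin{equation}\label{eq:twist}
\sum\sigma(z)\equiv2g'-2+n'\pmod r .
\end{equation}
On a curve with a separating node, a spin structure is determined up to isomorphism by its restrictions to the two sides, and these can be varied independently.

On a tail of genus one, a spin structure amounts to an $r$-torsion line bundle. The connected components of the moduli of such tails are indexed by the order $o$ of this bundle, because the modular curves $Y_1(o)$ are irreducible in characteristics prime to $o$ \cite{KM85}. On a nodal tail of order $o$, the twist $\sigma$ at the node satisfies $o\sigma=0$. For every $o\mid r$ there is a nodal tail of order $o$ with $\sigma=0$, given by an element of order $o$ in $\operatorname{Pic}^0=\mathbb G_m$.

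\begin{lem}\label{lem:tails}
For each $o\mid r$, the stack of genus-one tails equipped with a Tango structure of type $(0)$ and a spin structure of order $o$ is connected.
\end{lem}

\begin{proof}
This stack is finite and flat over the connected stack of spin tails of order $o$. By Lemma~\ref{lem:igusa}, its fiber over a supersingular tail has a single point.
\end{proof}

\subsection{Two moves}

Since $g\equiv1\pmod p$, the polynomial $x^g-1$ has distinct roots $\xi_1,\dots,\xi_g$, and
\[
d\Bigl(\frac{x}{x^g-1}\Bigr)=-\frac{dx}{(x^g-1)^2}.
\]
Modulo $p$, this form has order $p-2$ at each $\xi_i$ and order $0$ at all other points of $\PP^1$. Choose distinct points $y_1,\dots,y_g\in\PP^1\setminus\{\xi_1,\dots,\xi_g\}$ and glue $y_i$ to $\xi_i$. This gives a connected family of points $C_y$ of $\Tb_g$.

Let $\mathcal Z$ be a connected component of $\mathcal S$. Let $\Sigma\subset(\ZZ/r)^g$ be the set of vectors
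\[
(s_1,\dots,s_g)=(\sigma(\xi_1),\dots,\sigma(\xi_g))
\]
of the spin structures in $\mathcal Z$ on $C_y$. It does not depend on $y$. It is non-empty because $\mathcal Z$ surjects onto $\Tb_g$, by Theorem~A.

\begin{lem}\label{lem:moves}
The set $\Sigma$ is stable under the following operations, each of which changes a single coordinate:
\begin{enumerate}
\item replacing $s_i$ by $0$;
\item replacing $s_j$ by $s_j-s_i-1$, for $i\ne j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y_i$ tend to $\xi_i$. The limit has a nodal tail of genus one and type $(0)$ attached at $\xi_i$. By Lemma~\ref{lem:tails}, we can replace the spin structure on this tail by one of the same order with twist $0$, without leaving $\mathcal Z$ or changing the rest of the curve. Now move $y_i$ back.

(2) Let $y_i$ tend either to $\xi_j$ or to $y_j$. The two limits are the same stable curve. It consists of the original $\PP^1$, with $y_l$ glued to $\xi_l$ for $l\ne i,j$, and of a second $\PP^1$ attached to it at the three points $\xi_i,\xi_j,y_j$. The two limiting Tango structures also agree. Indeed, in both limits the orders on the original $\PP^1$ are $p-2$ at the $\xi_l$ and $0$ at the $y_l$, and a Tango structure on a rational component is determined by its orders.

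Continue the given spin structure along $y_i\to\xi_j$, and let $\sigma$ denote the twists of the limit on the original $\PP^1$. The $i$-th node specializes to the node at $\xi_i$, and the $j$-th node to the node at $y_j$. Hence $\sigma(\xi_i)=s_i$ and $\sigma(y_j)=-s_j$. Applying \eqref{eq:twist} to the second component gives
\[
-\sigma(\xi_i)-\sigma(\xi_j)-\sigma(y_j)=1,
\]
so $\sigma(\xi_j)=s_j-s_i-1$. Now view the curve as the limit $y_i\to y_j$, and move $y_i$ back. In this degeneration the $j$-th node is the one at $\xi_j$, and the assertion follows.
\end{proof}

\subsection{Proof of Theorem~C}

Start with any vector in $\Sigma$. Operation (1) makes $s_1=0$. Operation (2) with $i=1$ then subtracts $1$ from any other coordinate, so $(0,1,\dots,1)\in\Sigma$. Operation (2) with $i=2$ and $j=1$ now subtracts $2$ from $s_1$. Repeating it, we find that $(2,1,\dots,1)\in\Sigma$.

Let each $y_i$ tend to $\xi_i$. We obtain a point of $\mathcal Z$ whose curve consists of $(\PP^1;\xi_1,\dots,\xi_g)$ and $g$ nodal tails of genus one. The orders $o_i\mid r$ of the spin structures on the tails satisfy $2o_1\equiv0$ and $o_2\equiv\dots\equiv o_g\equiv0$ modulo $r$. Thus $o_2=\dots=o_g=r$, and $o_1$ is either $r$ or, if $r$ is even, $r/2$. The spin structure on the rational component is unique, so by Lemma~\ref{lem:tails} the orders $o_i$ determine the component $\mathcal Z$. Therefore $\mathcal S$ is connected for odd $r$ and has at most two components for even $r$.

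Let $r$ be even. An $r$-th root $L$ of $\omega_C$ defines the theta characteristic $L^{r/2}$, whose parity is constant in connected families \cite{Mum71}. Every theta characteristic on a smooth curve arises in this way, so both parities occur. Hence there are exactly two components. \qed

\end{document}
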